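\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Down}[1]{\lceil #1 \rceil}
\newcommand{\Up}[1]{\lfloor #1 \rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{claimproof}
{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}
{\end{proof}}

\title{A short proof of Menger's theorem for ends of digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reich extended Polat's version of Menger's theorem for ends from undirected graphs to digraphs.

We give a short and self-contained proof of his theorem. It needs neither envelopes nor a reduction to digraphs with finite out-degrees.
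\end{abstract}

\maketitle

\section{Introduction}

By Menger's theorem~\cite{menger}, two sets of vertices $A$ and $B$ are joined by as many disjoint paths as it takes vertices to separate them. In an infinite graph one may allow $A$ and $B$ to contain \emph{ends} as well. Paths are then replaced by \emph{tracks}: paths, rays or double rays that lead from $A$ to $B$.

After earlier work on locally finite graphs, such as Halin's~\cite{halin}, Polat~\cite[Theorem~3.4]{polat} proved a theorem of this kind for all undirected graphs. He assumed that $(A,B)$ is \emph{dispersed}, which means that every end in either set can be cut off from the other set by finitely many vertices. Bruhn, Diestel and Stein~\cite{bds} obtained a version with ends of the Aharoni--Berger theorem~\cite{ab}. For digraphs, Carmesin~\cite{carmesin} showed that if all finite subsets of $A$ can be linked to a vertex set $B$, then $A$ can be linked by disjoint paths and rays that end in $B$ or dominate it.

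Recently, Reich~\cite{reich} carried Polat's theorem over to Zuther's~\cite{zuther} ends of digraphs. Here one end can send infinitely many disjoint paths to another, and this makes it necessary to enlarge $A$ and $B$. The set $\Up{A}$ arises from $A$ by adding the vertices and ends that receive infinitely many independent paths from an end in $A$. Dually, $\Down{B}$ arises from $B$ by adding those that send infinitely many independent paths to an end in $B$.

\begin{theorem}[{\cite[Theorem~1.2]{reich}}]\label{thm:main}
Let $(A,B)$ be a dispersed pair of sets of vertices and ends of a digraph $D$. Suppose that each end in $A$ has an in-ray and each end in $B$ has an out-ray. Then $D$ has a largest family of disjoint $\Up{A}$--$\Down{B}$~tracks, and its cardinality is the least cardinality of an $A$--$B$~separator.
\end{theorem}

\noindent
The definition of `dispersed' in~\cite{reich} has to be read so that it excludes two degenerate situations, in which the statement would be false. Remark~\ref{rem:dispersed} makes this precise.

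We give a short proof of Theorem~\ref{thm:main}. It quotes no result other than K\H{o}nig's infinity lemma, not even Menger's theorem. We keep the outline that Reich adopted from Polat: find a small separator and, if it is finite, link a smallest one to both sides. These two steps make up nearly all of the original proof, and we replace each by a direct argument.

For the linking step, Reich extends Gallai's alternating paths~\cite{gallai} to rays in digraphs with finite out-degrees. He reduces the general case to this one by passing to a countable subgraph and expanding vertices into rays~\cite[Sections~3 and~4]{reich}. We also use alternating paths, but as ordinary paths in an auxiliary digraph. This comes from the correspondence between linkages and matchings used by Ingleton and Piff~\cite{ip}; see~\cite{alm} for infinite digraphs. The argument behind the star--comb lemma~\cite[Lemma~8.2.2]{diestel} then yields an augmenting path or ray at once. Infinite degrees are no obstacle: a vertex at which the search branches infinitely already lies in $\Down{B}$.

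For the separator, Reich develops directed versions of the envelopes of Kurkofka and Pitz~\cite{kp}, applies them in both directions and thins out the resulting set~\cite[Section~5 and Theorem~6.1]{reich}. We instead choose the separator and the disjoint tracks together, in one greedy recursion.

Section~\ref{sec:notation} contains the definitions. We carry out the linking step in Section~\ref{sec:link}, construct the separator in Section~\ref{sec:separator} and deduce Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Basic notation}\label{sec:notation}

Undefined terms are as in~\cite{diestel}. Throughout, $D$ is a digraph, paths and walks are directed, and a single vertex counts as a path. We write $N[v]$ for the set consisting of $v$ and its out-neighbours in $D$. An \emph{out-ray} is a one-way infinite path directed away from its \emph{startvertex}, and an \emph{in-ray} is one directed towards its \emph{endvertex}. Both are called \emph{rays}, and their subrays are their \emph{tails}.

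For rays $R$ and $R'$, write $R \leq R'$ if infinitely many disjoint paths lead from $R$ to $R'$. For a vertex $v$, write $v \leq R$ if there are infinitely many paths from $v$ to $R$ that meet pairwise only in $v$, and define $R \leq v$ dually. If $R$ is a ray and $x \leq R \leq y$, where $x$ and $y$ are not both vertices, then $x \leq y$. Indeed, given a finite set $X$, we can go from $x$ to a tail of $R$, follow this tail forwards and leave it for $y$, without meeting $X$ except in $x$ or $y$ if this is a vertex. So the required paths can be chosen one at a time.

Rays $R$ and $R'$ are \emph{equivalent} if $R \leq R' \leq R$, and the equivalence classes are the \emph{ends} of $D$. In particular, rays with infinitely many common vertices lie in the same end. We extend $\leq$ to ends through their representatives. For sets $A$ and $B$ of vertices and ends let
\begin{align*}
\Up{A} &:= A \cup \{x : a \leq x \text{ for some end } a \in A\},\\
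\Down{B} &:= B \cup \{x : x \leq b \text{ for some end } b \in B\},
\end{align*}
where $x$ ranges over vertices and ends. By transitivity, $\Down{\Down{B}} = \Down{B}$.

An \emph{$A$--$B$~walk} is built from a finite walk, from $u$ to $v$ say, as follows. Either $u \in A$, or the walk is preceded by an in-ray with endvertex $u$ that lies in an end in $A$. Either $v \in B$, or the walk is followed by an out-ray with startvertex $v$ that lies in an end in $B$. The parts may intersect. An \emph{$A$--$B$~track} is an $A$--$B$~path, or an infinite $A$--$B$~walk that repeats no vertex and has no internal vertex in $A \cup B$. We omit the braces around singletons.

A set of vertices \emph{separates $A$ from $B$} if it meets every $A$--$B$~walk. The pair $(A,B)$ is \emph{dispersed} if each end $a \in A$ is separated from $B$ by a finite set $S_a$, and $A$ is separated from each end $b \in B$ by a finite set $S_b$. An \emph{$A$--$B$~separator} is a set $S$ of vertices that meets every $A$--$B$~track and for which $(A,S)$ and $(S,B)$ are dispersed. The last condition is automatic for finite $S$.

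\begin{remark}\label{rem:dispersed}
In the wording of~\cite{reich}, the sets $S_a$ and $S_b$ need only meet all tracks, although the proof of~\cite[Proposition~4.2]{reich} uses that they meet all walks. Suppose, as in Theorem~\ref{thm:main}, that the ends in $A$ have in-rays and those in $B$ have out-rays. Then the condition for walks is equivalent to the condition for tracks together with the following:
\begin{enumerate}[label=(\roman*)]
\item\label{itm:i} no end lies in both $A$ and $B$;
\item\label{itm:ii} each end in $A$ has an in-ray avoiding $B$, and each end in $B$ has an out-ray avoiding $A$.
\end{enumerate}
The condition for walks gives~\ref{itm:i}, because no finite set separates an end with an in-ray and an out-ray from itself. It gives~\ref{itm:ii} by taking tails that avoid $S_a$ or $S_b$. Conversely, let the finite set $S_a$ meet all $a$--$B$~tracks, and let $R \in a$ be an in-ray avoiding $B \cup S_a$. If some $a$--$B$~walk avoids $S_a$, then so does one that begins with a tail of $R$. By~\ref{itm:i} its out-ray, if any, has a tail disjoint from $R$. Shortcutting the walk and stopping at its first vertex in $B$, if any, gives an $a$--$B$~track avoiding $S_a$, a contradiction. The argument for $S_b$ is dual.

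Theorem~\ref{thm:main} is false if either \ref{itm:i} or~\ref{itm:ii} is dropped. Take an undirected ray, join a new vertex $u$ to all its vertices, and replace each edge by two opposite directed edges. This digraph $D$ has a single end $\omega$ and no double ray. Let $A = \{\omega\}$, and let $B = \{\omega\}$ or $B = V(D)$. There is no $A$--$B$~track, so the condition for tracks holds and the empty set is a separator. Yet $u$ is a trivial $\Up{A}$--$\Down{B}$~track.

Dispersedness also occurs in the definition of a separator. There the two wordings lead to the same minimum, as we note at the end of Section~\ref{sec:main}.
\end{remark}

\section{Linking a finite set of vertices}\label{sec:link}

This section proves the following form of~\cite[Lemma~4.1]{reich}:

\begin{theorem}\label{thm:link}
Let $A$ be a finite set of vertices of $D$, and let $B$ be a set of vertices and ends. If no set of fewer than $|A|$ vertices separates $A$ from $B$, then there are $|A|$ disjoint $A$--$\Down{B}$~walks, each of which is a path or an out-ray.
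\end{theorem}

\begin{proof}
We may assume that $B = \Down{B}$. Every $A$--$B$~walk contains one that is a path or an out-ray and meets $A$ only in its startvertex. Let $\mathcal{R}$ be a largest family of disjoint walks of this kind, and suppose that $|\mathcal{R}| < |A|$. Let $W$ be the set of vertices on members of $\mathcal{R}$.

For $v \in W$ let $v^+$ be the successor of $v$ on its member of $\mathcal{R}$, if it has one. For $v \notin W$ let $v^+ := v$. The map $v \mapsto v^+$ is injective, its image is $V(D) \setminus (A \cap W)$, and it is undefined only at vertices of $B$. Define a digraph $H$ on $V(D)$ by letting, for distinct $u$ and $v$,
\[
uv \in E(H) \quad :\Longleftrightarrow \quad v^+ \text{ is defined and } v^+ \in N[u].
\]
Let $U$ be the set of vertices that can be reached in $H$ from $A \setminus W$. Note that $v^+$ is defined for all $v \in U$.

\begin{claim}\label{clm:inside}
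Some $A$--$B$~walk $T$ in $D$ is a path or an out-ray with $V(T) \subseteq U$.
\end{claim}

\begin{claimproof}
From each member of $\mathcal{R}$ that is not contained in $U$ take its first vertex outside $U$, and let $X$ be the set of these vertices. Then $A \subseteq U \cup X$.

We show that $N[u] \subseteq U \cup X$ for all $u \in U$. Every $w \in N[u] \setminus A$ has the form $w = v^+$, and then $v \in U$ by the definition of $H$. If $v \notin W$, then $w = v \in U$. Otherwise $w$ lies on some $R \in \mathcal{R}$. As $H$ contains the reverse of every edge of $R$, all vertices before $w$ on $R$ lie in $U$. Hence $w \in U \cup X$.

Since $|X| < |A|$, some $A$--$B$~walk $T$ avoids $X$, and we may take it to be a path or an out-ray. It starts in $U$ and cannot leave $U$.
\end{claimproof}

\begin{claim}\label{clm:augmenting}
There is a path or out-ray $P$ in $H$, starting in $A \setminus W$, such that
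\begin{enumerate}[label=(\alph*)]
\item\label{itm:a} if $P$ is a path, then it ends in $B$, and
\item\label{itm:b} if $P$ is an out-ray, then each of its tails that avoids $W$ is an out-ray of $D$ in an end in $B$.
\end{enumerate}
\end{claim}

\begin{claimproof}
If $T$ is a path, let $P$ be a path in $H$ from $A \setminus W$ to the endvertex of $T$. So let $T$ be an out-ray. Take a breadth-first search forest of $H[U]$ with set of roots $A \setminus W$, and let $F$ be the union of its paths from the roots to the vertices of $T$.

Put $Y := W \cup V(T)$. For each $y \in V(F)$ choose a $y$--$Y$~path $L_y$ in $F$. The map $v \mapsto v^+$ is injective and fixes all vertices of $L_y$ except possibly the last. By the definition of $H$, it therefore turns $L_y$ into a path $L_y^+$ in $D$ from $y^+$ to $Y$, and it keeps disjoint paths disjoint. Moreover, $Y$ is covered by finitely many paths and rays, and these rays lie in ends in $B$. So among any infinitely many disjoint paths $L_y^+$, infinitely many end on one such ray $R$.

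As $F$ is infinite and has finitely many roots, K\H{o}nig's lemma leaves two cases.

In the first case, some vertex $u$ has infinitely many children $y$ in $F$. Their paths $L_y$ are disjoint, and $y^+ \in N[u]$ for each of them. Thus $u \leq R$ for a ray $R$ as above, and $u \in \Down{B} = B$. Let $P$ be the path in $F$ from a root to $u$.

In the second case, $F$ contains an out-ray $P$ starting at a root. Let $P'$ be a tail of $P$ that avoids $W$. Its vertices satisfy $y^+ = y$, so $P'$ is an out-ray of $D$. We find infinitely many $y \in V(P')$ with disjoint paths $L_y$ by choosing each $y$ further from its root than all vertices of the previous paths. Thus $P' \leq R$ for a ray $R$ as above, and the end of $P'$ lies in $\Down{B} = B$.
\end{claimproof}

We now augment $\mathcal{R}$ along $P = u_0u_1\dots$. Define a partial map $f$ on $V(D)$ by
\[
f(u_i) := u_{i+1}^+ \qquad \text{and} \qquad f(v) := v^+ \text{ for } v \notin V(P),
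\]
whenever the right-hand side exists. Then $f(v) \in N[v]$, and by~\ref{itm:a} the map $f$ is undefined only at vertices of $B$. Since $v \mapsto v^+$ is injective, so is $f$, and the image of $f$ misses both $A \cap W$ and $u_0 = u_0^+$. Consequently no vertex occurs twice among the sequences
\[
a,\ f(a),\ f(f(a)),\ \dots \qquad \text{for } a \in (A \cap W) \cup \{u_0\}.
\]
So these form $|\mathcal{R}|+1$ disjoint paths and out-rays in $D$ that start in $A$.

The paths among them end in $B$. An out-ray among them that meets $W$ infinitely often is equivalent to a ray of $\mathcal{R}$, and so lies in an end in $B$. Any other has a tail that avoids $W$. Each vertex $v$ of this tail satisfies $f(v) \neq v = v^+$, so $v = u_i$ for some $i$. Since $u_{i+1}^+ = f(v) \notin W$, we have $f(v) = u_{i+1}$. Hence this tail is a tail of $P$, and by~\ref{itm:b} it lies in an end in $B$. We have found $|\mathcal{R}|+1$ disjoint $A$--$B$~walks, contrary to the choice of $\mathcal{R}$.
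\end{proof}

\section{Small separators}\label{sec:separator}

In this section $(A,B)$ is a dispersed pair, with finite sets $S_a$ and $S_b$ as in the definition. Our aim is:

\begin{theorem}\label{thm:separator}
There are a family $\mathcal{F}$ of disjoint $A$--$B$~walks and an $A$--$B$~separator $S$ such that $S$ is a union of $|\mathcal{F}|$ finite sets.
\end{theorem}

\noindent
The next observation, and the last paragraph of the proof of Theorem~\ref{thm:separator}, adapt arguments from the proof of~\cite[Theorem~6.1]{reich}.

\begin{proposition}\label{prop:guard}
If $Y$ is a union of finitely many $A$--$B$~walks, then there is a finite set $X$ of vertices such that every $A$--$B$~walk that meets $Y$ also meets $X$.
\end{proposition}

\begin{proof}
It suffices to consider a single walk $Y$. If it begins with an in-ray in an end $a \in A$, take a tail $R$ of this in-ray that avoids $S_a$, and put $S_a$ into $X$. Every $A$--$B$~walk that meets $R$ then meets $S_a$, since otherwise we could follow $R$ and then this walk to get from $a$ to $B$ avoiding $S_a$. Do the same if $Y$ terminates with an out-ray. Finally, add to $X$ the finitely many vertices of $Y$ outside the chosen tails.
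\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separator}]
By recursion on the ordinal $\alpha$ we choose an $A$--$B$~walk $F_\alpha$, a finite set $Z_\alpha$ of vertices, and an $A$--$B$~walk $Q_z$ through each $z \in Z_\alpha$. Call an $A$--$B$~walk \emph{available} in step $\alpha$ if it avoids $\bigcup_{\beta<\alpha} Z_\beta$. If no walk is available, we stop.

Otherwise let $F_\alpha$ be an available walk. Let $Y_\alpha$ be the union of $F_\alpha$ and, if $\alpha = \beta+1$, the walks $Q_z$ with $z \in Z_\beta$. Apply Proposition~\ref{prop:guard} to $Y_\alpha$, and let $Z_\alpha$ consist of those vertices of the resulting finite set that lie on an available walk. For each $z \in Z_\alpha$ let $Q_z$ be an available walk through $z$. The sets $Z_\alpha$ are disjoint, and
\begin{equation}\label{eq:avoid}
\text{no walk that is available after step $\alpha$ meets $Y_\alpha$.} \tag{$*$}
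\end{equation}
In particular the walks $F_\alpha$ are disjoint, so the recursion stops. Let $\mathcal{F}$ be the family of all $F_\alpha$, and let $S$ be the union of all $Z_\alpha$. Then $S$ meets every $A$--$B$~walk.

Each vertex $v$ lies on $Q_z$ for only finitely many $z \in S$. Indeed, let $\alpha$ be the first step in which such a walk is chosen. If the recursion continues, then $v \in Y_{\alpha+1}$. So by~\eqref{eq:avoid} all these $z$ lie in $Z_\alpha \cup Z_{\alpha+1}$.

It follows that, for every end $a \in A$, the set
\[
S_a \cup \{z \in S : Q_z \text{ meets } S_a\}
\]
is finite. It separates $a$ from $S$: a walk from $a$ to some $z \in S$ that avoids this set could be continued along $Q_z$ to an $a$--$B$~walk that avoids $S_a$. Thus $(A,S)$ is dispersed, and by symmetry so is $(S,B)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We need two elementary facts. The first lets us pass from walks to tracks, and the second is essentially~\cite[Proposition~4.2]{reich}.

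\begin{proposition}\label{prop:track}
If $(A,B)$ is dispersed, then every $A$--$B$~walk contains an $A$--$B$~track. In particular, every $A$--$B$~separator separates $A$ from $B$.
\end{proposition}

\begin{proof}
If the walk begins with an in-ray in an end $a \in A$, take a tail of this in-ray that avoids $S_a$. This tail contains no vertex of $B$, and it is disjoint from some tail of the terminal out-ray, if there is one. Likewise, a terminal out-ray has a tail without vertices of $A$. So we can shortcut the finite middle part until no vertex is repeated. We then stop at the first vertex in $B$, if any, and start at the last remaining vertex in $A$, if any.
\end{proof}

\begin{proposition}\label{prop:closure}
Suppose that each end in $A$ has an in-ray and each end in $B$ has an out-ray. If $S$ separates $A$ from $B$, and $(A,S)$ and $(S,B)$ are dispersed, then $S$ separates $\Up{A}$ from $\Down{B}$.
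\end{proposition}

\begin{proof}
Suppose that some $\Up{A}$--$\Down{B}$~walk $Q$ avoids $S$. If $Q$ does not start in $A$, then it starts in a vertex or end $x$ with $a \leq x$ for some end $a \in A$. Let $X$ be a finite set that separates $a$ from $S$, and let $R \in a$ be an in-ray that avoids $X$. As $a \leq x$, there is a path $P$ from $R$ to a vertex $q$ of $Q$ such that $P - q$ avoids $X$. Follow $R$ to the start of $P$, and then $P$. Before $q$ this walk avoids $X$, and hence $S$. Continuing from $q$ along $Q$ gives an $A$--$\Down{B}$~walk that avoids $S$. The dual argument turns it into an $A$--$B$~walk that avoids $S$, a contradiction.
\end{proof}

\begin{maintheorem}
Let $(A,B)$ be a dispersed pair of sets of vertices and ends of a digraph $D$. Suppose that each end in $A$ has an in-ray and each end in $B$ has an out-ray. Then $D$ has a largest family of disjoint $\Up{A}$--$\Down{B}$~tracks, and its cardinality is the least cardinality of an $A$--$B$~separator.
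\end{maintheorem}

\begin{proof}
By Propositions~\ref{prop:track} and~\ref{prop:closure}, every $A$--$B$~separator meets every $\Up{A}$--$\Down{B}$~track. So it suffices to find an $A$--$B$~separator $S$ and $|S|$ disjoint $\Up{A}$--$\Down{B}$~tracks. Proposition~\ref{prop:closure} also shows that $S_a$ separates $\Up{a}$ from $\Down{B}$ for every end $a \in A$, and dually for the ends in $B$. Hence $(\Up{A},\Down{B})$ is dispersed, and by Proposition~\ref{prop:track} it is enough to find $|S|$ disjoint $\Up{A}$--$\Down{B}$~walks.

Take $\mathcal{F}$ and $S$ from Theorem~\ref{thm:separator}. If $\mathcal{F}$ is infinite, then $|S| = |\mathcal{F}|$ and we are done. Otherwise $S$ is finite, and we replace it by a smallest set that separates $A$ from $B$. Being finite, this is again an $A$--$B$~separator.

Every $A$--$B$~walk contains an $A$--$S$~walk and an $S$--$B$~walk. So no set of fewer than $|S|$ vertices separates $A$ from $S$, or $S$ from $B$. Theorem~\ref{thm:link} gives disjoint paths or out-rays $(Q_s)_{s \in S}$ from $S$ to $\Down{B}$, where $Q_s$ starts in $s$. Applied to the reverse of $D$, it gives disjoint paths or in-rays $(P_s)_{s \in S}$ from $\Up{A}$ to $S$, where $P_s$ ends in $s$. Both $P_s$ and $Q_s$ meet $S$ only in $s$. If some $P_s$ and $Q_t$ had a common vertex $v \notin S$, then $P_svQ_t$ would be an $\Up{A}$--$\Down{B}$~walk avoiding $S$, contrary to Proposition~\ref{prop:closure}. Therefore the concatenations $P_sQ_s$ are $|S|$ disjoint $\Up{A}$--$\Down{B}$~walks.
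\end{proof}

In both cases of the proof, $S$ has the least cardinality among \emph{all} sets of vertices that meet every $A$--$B$~track, by Proposition~\ref{prop:track}. Thus Theorem~\ref{thm:main} remains true if the dispersedness of $(A,S)$ and $(S,B)$ in the definition of a separator is phrased with tracks, or is omitted altogether.

\end{document}
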